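# Uniqueness and Convergence in the Decomposition of Unreliable Production Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The throughput of a production line with unreliable machines and finite buffers is commonly estimated by decomposing the line into two-machine blocks. This paper settles the uniqueness and convergence questions for the two standard decompositions of the discrete-time model. For Gershwin's equations both answers are negative. A line of $k\ge3$ machines can have two solutions whose throughputs differ by a factor arbitrarily close to $k-1$, and for $k\geq4$ the Dallery–David–Xie algorithm can oscillate forever. Uniqueness holds if all repair probabilities are equal, and can fail as soon as two different values occur. For the multiple-failure-mode equations of Tolio and Matta both answers are positive. For every line length, all buffer sizes and general repair-time distributions, there is at most one solution, and the iteration converges to it from any starting point.

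## 1 Introduction

A production line is a sequence of machines separated by buffers. When a machine fails, its downstream buffer drains and its upstream buffer fills, so that one failure may bring the whole line to a halt. Predicting the resulting throughput is a basic step in the design of a factory. The underlying Markov chain, however, grows exponentially with the number of machines.

The classical remedy is the decomposition of Gershwin (1987). Each buffer is placed between two fictitious machines, whose parameters solve a system of nonlinear equations. These equations are usually solved by the forward-backward iteration of Dallery, David and Xie (1988), known as the DDX algorithm. The method is textbook material (Gershwin 1994). It has been extended to assembly systems (Gershwin 1991), embedded in buffer optimization (Gershwin and Schor 2000) and applied in industry (Burman et al. 1998). Tolio and Matta (1998) proposed a second decomposition, in which the failure modes of different machines are kept separate. It underlies later work on closed loops (Gershwin and Werner 2007).

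Both methods presuppose that the equations determine a single answer and that the iteration finds it. Such properties have been proved for schemes with one parameter per fictitious machine; see Dallery and Frein (1993) for exponential tandem queues and Lim et al. (1990) for aggregation in asymptotically reliable lines. For the two decompositions above, the evidence has been numerical (see, e.g., Dallery and Gershwin 1992). Le Bihan and Dallery (2000) observed a loss of accuracy when reliability parameters differ by orders of magnitude, and Burman (1995) reported numerical difficulties in an extension to machines of unequal speeds. To our knowledge, uniqueness and convergence have been neither proved nor disproved for either method.

In the present work we answer both questions for both methods. We first show that the Tolio–Matta equations have at most one solution, which attracts every trajectory. The main tool is a monotone recursion for the two-machine block. Once it is available, extremal fixed points (Tarski 1955) can be identified with each other through a conservation law, in the manner used by Eisenberg and Noe (2001) for clearing payments.

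We then turn to Gershwin's equations, which differ only in that repair times are averaged. We prove that this averaging destroys both uniqueness and convergence.

Section 2 fixes the notation, and Section 3 describes the model and the two decompositions. Section 4 contains the results, Section 5 an explicit example, and Section 6 the conclusions. All proofs are in the appendix.

## 2 Preliminaries and notation

A *tail* is a nonincreasing summable sequence $F:\{1,2,\dots\}\to[0,1]$. It describes a nonnegative integer random variable $\xi$ through $F(t)=\mathbb P(\xi\ge t)$, and we write $|F|=\sum_tF(t)=\mathbb E\xi$. A tail is *positive* if $F(t)>0$ for all $t$. Sums, minima and inequalities of sequences are meant termwise.

The *geometric* tail with failure probability $p\in(0,1)$ and repair probability $r\in(0,1)$ is $F(t)=p(1-r)^{t-1}$. Its sum is denoted by $I=p/r$. We write $x^+=\max(x,0)$.

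## 3 The transfer line model

A line has machines $1,\dots,k$, with $k\geq3$, and buffers of integer sizes $N_1,\dots,N_{k-1}\ge2$. A machine starts an operation when it has a part and there is room in the next buffer. The first machine always has a part, and the last always has room.

An operation of machine $i$ lasts one time unit plus a random downtime with positive tail $H_i$. All downtimes are independent. Gershwin's model is the case where $H_i$ is geometric, with parameters $p_i,r_i$ and $I_i=p_i/r_i$. In the model of Tolio and Matta, $H_i$ is a finite sum of geometric tails, one for each failure mode.

### 3.1 The two-machine block

Consider two machines with positive tails $F$ (upstream) and $G$ (downstream), separated by a buffer of size $N\geq2$. Let $U_m,D_m$ be their operation times for part $m$. The completion times obey
$$
u_m=\max(u_{m-1},d_{m-N})+U_m,\qquad d_m=\max(d_{m-1},u_m)+D_m,\qquad m\geq1. \tag{1}
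$$
Before part $m$, the downstream machine is *starved* for a time $\sigma_m=(u_m-d_{m-1})^+$, and the upstream machine is *blocked* for a time $\beta_m=(d_{m-N}-u_{m-1})^+$.

**Lemma 1.** *For any initial values in (1), $\sigma_m$ and $\beta_m$ converge in distribution. Their limiting tails $S[F,G]$ and $B[F,G]$ have the following properties.*

*(a) $B[F,G]=S[G,F]$, and $S[F,G](t)=\mathbb E\,F(t+Z-1)$ for an integer random variable $Z\ge1$ with $\mathbb EZ\le N(1+|G|)$. In particular, $S[F,G]\le F$.*

*(b) If $F\le F'$ and $G\ge G'$, then $S[F,G]\le S[F',G']$.*

*(c) If $G(1)<1$, $F\le F'$ and $S[F,G]=S[F',G]$, then $F=F'$.*

*(d) The map $S$ is continuous on pairs of positive tails, with respect to termwise convergence.*

*(e) The mean idle times $s=|S[F,G]|$ and $b=|B[F,G]|$ satisfy*
$$
|F|+b=|G|+s=:\tau. \tag{2}
$$

The number $\tau$ is the mean time lost per part, and the throughput of the block is $E=1/(1+\tau)$.

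### 3.2 The decomposition equations

Block $i$, for $i=1,\dots,k-1$, consists of buffer $i$ and two fictitious machines with unknown tails $F_i,G_i$, where $F_1=H_1$ and $G_{k-1}=H_k$. The quantities of Lemma 1 for this block are denoted by $S_i,B_i,s_i,b_i,\tau_i$.

The *mode-preserving equations* treat the idle periods of a machine as additional failures:
$$
F_i=H_i+S_{i-1},\qquad G_{i-1}=H_i+B_i,\qquad i=2,\dots,k-1. \tag{3}
$$
A *solution* is required to have all total failure probabilities $F_i(1),G_i(1)$ less than one. By (2) and (3),
$$\tau_{i-1}=|H_i|+b_i+s_{i-1}=\tau_i,$$
so all blocks of a solution have the same throughput.

By Lemma 1(a), a term $p(1-r)^{t-1}$ of $F_{i-1}$ contributes the term $p\,\mathbb E[(1-r)^{Z-1}]\,(1-r)^{t-1}$ to $S_{i-1}$. Each failure mode therefore keeps its repair probability $r$, and its new failure probability is $r$ times the starvation time per part that it causes. Thus, for sums of geometric tails, (3) is the Tolio–Matta system.

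*Gershwin's equations* concern geometric $H_i$. They replace each right-hand side of (3) by the geometric tail with the same first term and the same sum. Marking the parameters of $F_i$ and $G_i$ by superscripts $u$ and $d$, they read
$$
\begin{aligned}
I^u_i&=I_i+s_{i-1}, & r^u_i&=\frac{I_ir_i+s_{i-1}r^u_{i-1}}{I_i+s_{i-1}},\\
I^d_{i-1}&=I_i+b_i, & r^d_{i-1}&=\frac{I_ir_i+b_ir^d_i}{I_i+b_i}.
\end{aligned} \tag{4}
$$
To recover the customary form, note that the starvation and blocking probabilities of a block are $sE$ and $bE$. By (2), the left column of (4) is equivalent to conservation of flow together with the flow rate–idle time relation $I^d_{i-1}+I^u_i=1/E+I_i-1$. The right column consists of the resumption-of-flow equations. Whenever we consider (4), we assume $\sum_ip_i<1$, which keeps all fictitious failure probabilities below one.

A *sweep* updates $F_2,\dots,F_{k-1}$ in this order (the forward pass), and then $G_{k-2},\dots,G_1$ (the backward pass). Each update uses the most recent values. The *standard start* is $F_i=H_i$, $G_i=H_{i+1}$. The DDX algorithm performs repeated sweeps of (4) from the standard start. In sweeps of (3), any term exceeding one is replaced by one, so that the iteration is always defined.

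## 4 Uniqueness and convergence

### 4.1 The mode-preserving decomposition

**Theorem 1.** *Consider any buffer sizes $N_i\geq2$ and any positive tails $H_1,\dots,H_k$.*

*(a) The system (3) has at most one solution. It has exactly one if $\sum_iH_i(1)<1$.*

*(b) If a solution exists, the sweeps converge to it in $\ell^1$ from any positive starting tails.*

*(c) In that case, along the sweeps from the standard start, the throughput of the first block is nonincreasing, that of the last block is nondecreasing, and both converge to the throughput of the solution.*

A proof is given in Appendix A.2. Statement (c) provides a stopping rule: after every sweep, the two end blocks bracket the final answer.

If all machines in Gershwin's model have the same repair probability, the averages in (4) are trivial and (4) coincides with (3).

**Corollary 1.** *If $r_1=\dots=r_k$, then Gershwin's equations have a unique solution, and the DDX algorithm converges to it.*

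### 4.2 Multiple solutions of Gershwin's equations

With unequal repair probabilities, the equations (4) need not determine the throughput even approximately.

**Theorem 2.** *Let $k\ge3$ and $\varepsilon>0$, and let $I_1,\dots,I_k>0$ satisfy*
$$
\max_{i\ge2}I_i<I_1<J:=I_2+\dots+I_k .
$$
*There are repair probabilities and buffer sizes for which (4) has one solution with $|\tau-I_1|<\varepsilon$ and another with $|\tau-J|<\varepsilon$.*

*After every sweep of the DDX algorithm, all $\tau_i$ lie within $\varepsilon$ of $I_1$. If the algorithm is applied to the reversed line, they all lie within $\varepsilon$ of $J$.*

The proof is in Appendix A.3.

**Remark 1.** Take $I_1=\lambda+1$ and $I_2=\dots=I_k=\lambda$ with $\lambda$ large. The ratio of the two throughputs then approaches $k-1$. This is nearly the worst possible. Indeed, $0\le s_i\le I_i^u$ and $0\le b_i\le I_i^d$ imply that every solution has $\max_iI_i\le\tau\le\sum_iI_i$, so the ratio is always below $k$. Note also that the true throughput of a line is unchanged by reversal (Dallery et al. 1994). ◊

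One might hope that Corollary 1 extends to repair probabilities that are sufficiently close to each other. It does not.

**Theorem 3.** *For any $0<r'<r<1$, there is a four-machine line with repair probabilities $(r,r',r,r)$ for which (4) has at least two solutions.*

The proof is in Appendix A.4.

### 4.3 Oscillation of the DDX algorithm

**Theorem 4.** *For $k=3$, the DDX algorithm always converges. For every $k\ge4$, there is a line on which it does not.*

*More precisely, let $k\geq4$ and $\theta,\varepsilon>0$. There is a line with all $I_i\le6\theta$ on which $(\tau_1,\tau_3)$ is within $\varepsilon$ of $(8\theta,6\theta)$ after every even sweep, and within $\varepsilon$ of $(5\theta,7\theta)$ after every odd sweep beyond the first.*

The proof is in Appendix A.5.

**Remark 2.** Theorems 2–4 have a common cause. Suppose that a machine with rare long failures is also subject to frequent short starvations. The average in (4) merges them into failures of short mean duration, which a moderate buffer can absorb. Additional idle time can thus make a fictitious machine *better*. By Lemma 1(b), this cannot happen in (3). ◊

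## 5 Numerical illustration

Consider three machines with $N_1=N_2=200$ and
$$
p=(0.075,\ 0.00005,\ 0.025),\qquad r=(0.5,\ 0.0002,\ 0.5).
$$
Then $I=(0.15,\,0.25,\,0.05)$. The end machines jam briefly, while the middle one suffers rare long breakdowns. A sweep of (4) maps $b_2$ to $s_1$, and then $s_1$ to a new $b_2$. We use Lemma 2 of the appendix, which defines the quantity $X$ and shows that both maps are nonincreasing.

If $b_2\le10^{-5}$, Lemma 2(b) gives $s_1\ge0.137$. At $s_1=0.137$, block 2 has $X<0.66$. Hence the new $b_2$ is at most $0.05\cdot0.66^{198}<10^{-5}$.

If $s_1\le10^{-5}$, Lemma 2(b) gives $b_2\ge0.038$. At $b_2=0.038$, block 1 has $1/X<0.95$. Hence the new $s_1$ is at most $0.15\cdot0.95^{198}<10^{-5}$.

Both regions are therefore invariant, and by continuity each contains a solution. Since $\tau=I_2+s_1+b_2$, we obtain the following enclosures.

| | $s_1$ | $b_2$ | Throughput |
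|---|---|---|---|
| DDX on the line | $[0.137,\,0.15]$ | $[0,\,10^{-5}]$ | $[0.714,\,0.721]$ |
| DDX on the reversed line | $[0,\,10^{-5}]$ | $[0.038,\,0.05]$ | $[0.769,\,0.777]$ |

Both runs converge, and neither gives any indication that the other solution exists.

## 6 Conclusions

Gershwin's equations can have several solutions for three or more machines, and the DDX algorithm can oscillate for four or more. Both defects come from averaging the repair times. When the repair-time distributions are preserved, there is at most one solution and it is globally attracting.

These results concern the equations themselves and do not bound their error with respect to the true line. We have not treated damped variants of the DDX algorithm, machines of unequal speeds, assembly networks or closed loops.

## A Appendix: proofs

### A.1 Technical preliminaries

**Proof of Lemma 1.** Define
$$
Z_m=d_{m-1}-\max(u_{m-1},d_{m-N}),\qquad W_m=D_{m-N+2}+\dots+D_m .
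$$
Directly from (1),
$$
\sigma_m=(U_m-Z_m)^+,\qquad Z_{m+1}+\beta_{m+1}=d_m-u_m=(Z_m-U_m)^++D_m. \tag{5}
$$

**Step 1.** We show that, for $m\ge N$,
$$
Z_{m+1}=\min\{(Z_m-U_m)^++D_m,\ W_m\}. \tag{6}
$$
By definition, $Z_{m+1}=\min\{d_m-u_m,\ d_m-d_{m+1-N}\}$. The second entry equals $W_m+\sigma_{m-N+2}+\dots+\sigma_m$, so (6) holds if these starvation times all vanish.

Otherwise, let $j$ be the last index in this range with $\sigma_j>0$. Then
$$d_m=u_j+D_j+\dots+D_m\le u_m+W_m.$$
Hence $d_m-u_m\le W_m\le d_m-d_{m+1-N}$, and both sides of (6) equal $d_m-u_m$.

**Step 2.** We construct the stationary regime by means of renovating events (Borovkov 1984). By (6), $1\le Z_{m+1}\le W_m$. Call $m$ a *reset* if $U_m\ge W_{m-1}$. At a reset with $m>N$ we have $Z_{m+1}=D_m$, whatever the past.

Since $F$ is positive, a reset has positive probability, and resets at indices spaced $N$ apart are independent events. Extend the inputs to all $m\in\mathbb Z$ and run (6) from the most recent reset. This defines a stationary solution of (6), with which every other solution eventually coincides almost surely. By (5), $\sigma_m$ and $\beta_m$ converge in distribution.

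From now on we use the stationary solution, with generic value $Z$. Note that $Z_m$ is independent of $(U_m,D_m)$.

**Step 3.** The formula for $S$ in (a) follows from $\sigma_m=(U_m-Z_m)^+$, and the bound on $\mathbb EZ$ from $Z_{m+1}\le W_m$. The sequences $\tilde u_m=d_m$ and $\tilde d_m=u_{m+N}$ satisfy (1) with inputs $D_m$ and $U_{m+N}$. Their starvation times are $\beta_{m+N}$. Thus $B[F,G]=S[G,F]$.

For (b), couple the inputs so that $U_m\le U'_m$ and $D_m\ge D'_m$. Recursion (6) preserves the inequality $Z_m\ge Z'_m$, so this inequality holds for the stationary solutions. Hence $\sigma_m\le\sigma'_m$.

For (c), the same coupling with $G=G'$ gives
$$
S[F',G](t)-S[F,G](t)\ \ge\ \mathbb E\,(F'-F)(t+Z-1)\ \ge\ \mathbb P(Z=1)\,(F'-F)(t).
$$
Moreover, $\mathbb P(Z=1)\ge\mathbb P(U_m\ge W_{m-1})\,(1-G(1))>0$. This proves (c).

For (d), generate all inputs from common uniform variables through their quantile functions. Along a convergent sequence of tails, any finite set of inputs almost surely agrees with its limit from some point on. The variable $\sigma_0$ is determined by the finitely many inputs going back to the last reset and its window. It therefore also agrees with its limit from some point on.

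Finally, (5) gives $Z_{m+1}-Z_m=D_m+\sigma_m-U_m-\beta_{m+1}$. Taking expectations proves (e). ∎

We next consider a block with geometric tails, with parameters $p^u,r^u,I^u$ and $p^d,r^d,I^d$. Put
$$
\begin{aligned}
\alpha&=r^u(1-p^d)+r^d(1-r^u), &\quad \alpha'&=r^d(1-p^u)+r^u(1-r^d),\\
\gamma&=p^u(1-p^d)+p^d(1-r^u), & \gamma'&=p^d(1-p^u)+p^u(1-r^d),
\end{aligned}
$$
and $X=\alpha'\gamma'/(\alpha\gamma)$. Exchanging the two machines replaces $X$ by $1/X$. Also,
$$
\alpha'-\alpha=\gamma'-\gamma=r^ur^d(I^d-I^u)=:\Delta .
$$
Statement (a) below is part of the classical two-machine solution (Gershwin 1994, Chapter 3). We derive it for completeness.

**Lemma 2.** *Let $\rho=\min(r^u,r^d)$.*

*(a) $\displaystyle\frac sb=\frac{I^u\alpha}{I^d\alpha'}\,X^{2-N}$.*

*(b) $0\le I^u-s=I^d-b\le N\min\{p^u(1+I^d),\ p^d(1+I^u)\}$.*

*(c) If $I^d>I^u$, then $s\le I^uX^{2-N}$ and $s\le I^u e^{-(N-1)\rho(I^d-I^u)/2}$.*

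*(d) For a fixed upstream machine, $s$ does not increase when $p^d$ and $I^d$ both increase.*

*Statements (c) and (d) also hold for $b$, with the two machines exchanged.*

**Proof.** (a) If $\Delta=0$, the claim is $s=b$, which follows from (2). Otherwise put $z=\gamma/\gamma'\ne1$. Direct calculation gives
$$
z-1+r^u=p^u\alpha/\gamma'>0,\qquad 1-(1-r^d)z=p^d\alpha'/\gamma'>0, \tag{7}
$$
and hence $\mathbb Ez^{-U_m}=X$ and $\mathbb Ez^{D_m}=1/X$. Since $1\le Z_{m+1}\le W_m$, the expectation $\mathbb Ez^Z$ is finite.

If $\beta_{m+1}>0$, then $Z_{m+1}=W_m$ by (5) and (6). By (1), $\beta_{m+1}$ involves no $D_j$ with $j>m+1-N$, so it is independent of $W_m$. The second identity in (5) therefore yields
$$
\mathbb Ez^Z+X^{1-N}(\mathbb Ez^\beta-1)=X^{-1}\big(X\,\mathbb Ez^Z+1-\mathbb Ez^{-\sigma}\big).
$$
By Lemma 1(a), $\sigma$ and $\beta$ have geometric tails with repair probabilities $r^u$ and $r^d$. Thus
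$$
\mathbb Ez^\beta-1=\frac{(z-1)\,r^d\,b}{1-(1-r^d)z},\qquad 1-\mathbb Ez^{-\sigma}=\frac{(z-1)\,r^u\,s}{z-1+r^u}.
$$
Substituting these expressions and using (7) proves (a).

(b) Lemma 1(a) gives $s=I^u\,\mathbb E(1-r^u)^{Z-1}\ge I^u-p^u\,\mathbb EZ$. The claim follows from this bound, its mirror image and (2).

(c) Here $\Delta>0$. Since $b\le I^d$, statement (a) gives $s\le I^u(\alpha/\alpha')X^{2-N}\le I^u(\alpha/\alpha')^{N-1}$. It remains to note that
$$1-\alpha/\alpha'=\Delta/\alpha'\ge\Delta/(r^u+r^d)\ge\rho(I^d-I^u)/2.$$

(d) We use the convexity of max-plus recursions (Baccelli et al. 1992). Start (1) from zero. Then $d_m$ is a maximum of sums of inputs, and each sum contains any given $D_j$ at most once. Hence
$$\sum_{j\le m}\sigma_j=d_m-\sum_{j\le m}D_j$$
is a nonnegative, convex, nonincreasing function of each downtime $\xi=D_j-1$. Any such function has the form $c_0-\sum_{T\geq1}c_T\min(\xi,T)$ with $c_T\ge0$. For a geometric tail,
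$$
\mathbb E\min(\xi,T)=p\sum_{t=0}^{T-1}(1-p/I)^t=I\big(1-(1-p/I)^T\big).
$$
This is nondecreasing in $I$ for fixed $p$, and in $p$ for fixed $I$. Increase $I^d$ and then $p^d$, for one part at a time. The expected total starvation time does not increase. Dividing by $m$ and letting $m\to\infty$ proves (d), since $\sigma_j\le U_j$ for $j>N$ ensures $\mathbb E\sigma_j\to s$. ∎

### A.2 Proof of Theorem 1

For families $x=(F_i,G_i)_i$, write $x\preceq x'$ if $F_i\le F'_i$ and $G_i\ge G'_i$ for all $i$. Let $\mathcal L$ be the set of families with $F_1=H_1$, $G_{k-1}=H_k$ and
$$
H_i\le F_i\le\min(1,H_1+\dots+H_i),\qquad H_{i+1}\le G_i\le\min(1,H_{i+1}+\dots+H_k).
$$
This set has a greatest and a least element. Let $\Phi$ denote one sweep.

**Step 1.** By Lemma 1(a), $\Phi$ maps every family of positive tails into $\mathcal L$. By Lemma 1(a), (b) and (d), each update preserves $\preceq$ and is continuous.

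The iterates of the greatest element of $\mathcal L$ therefore decrease to a fixed point $x^+$ of $\Phi$. The iterates of the least element increase to a fixed point $x^-$. A sweep overwrites each unknown exactly once, so $x^+$ and $x^-$ satisfy
$$
F_i=\min(1,H_i+S_{i-1}),\qquad G_{i-1}=\min(1,H_i+B_i). \tag{8}
$$
If $\sum_iH_i(1)<1$, all terms are below one, and $x^+$ is a solution of (3).

**Step 2.** Let $x^*$ be any solution of (3), with common value $\tau^*$. It is a fixed point of $\Phi$, so $x^-\preceq x^*\preceq x^+$.

Since $G^+_{i-1}\le G^*_{i-1}<1$, the second minimum in (8) is inactive at $x^+$. Consequently,
$$
\tau^+_{i-1}=|H_i|+b^+_i+s^+_{i-1}\ \ge\ |F^+_i|+b^+_i=\tau^+_i .
$$
Monotonicity gives $B_1^+\le B_1^*$ and $S^+_{k-1}\ge S^*_{k-1}$. Therefore
$$
\tau^*=|H_1|+b^*_1\ \ge\ \tau_1^+\ \ge\ \dots\ \ge\ \tau^+_{k-1}\ \ge\ |H_k|+s^*_{k-1}=\tau^* .
$$
Equality holds throughout. The ordered sequences $B_1^+\le B_1^*$ thus have the same sum, and so they coincide.

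**Step 3.** Suppose that $F_i^+=F_i^*$ and $B_i^+=B_i^*$, which we have just shown for $i=1$. Since $B_i=S[G_i,F_i]$ and $F_i^*(1)<1$, Lemma 1(c) gives $G_i^+=G_i^*$. Hence $S_i^+=S_i^*$. If $i<k-1$, it follows that
$$F_{i+1}^+=F_{i+1}^*,\qquad B_{i+1}^+=G_i^+-H_{i+1}=B_{i+1}^*.$$
By induction, $x^+=x^*$.

Reversing the line preserves (8) and reverses the order $\preceq$. The same argument therefore gives $x^-=x^*$. This proves (a).

**Step 4.** After one sweep, every trajectory lies in $\mathcal L$. It is then squeezed between the two extremal trajectories, so it converges termwise to $x^*$. The convergence holds in $\ell^1$ because all tails are dominated by $\sum_iH_i$. This proves (b).

The outcome of a sweep does not depend on the starting values of $F_2,\dots,F_{k-1}$. The standard start therefore generates the same decreasing trajectory as the greatest element of $\mathcal L$. Along it, $\tau_1=|H_1|+b_1$ is nondecreasing and $\tau_{k-1}=|H_k|+s_{k-1}$ is nonincreasing. Both tend to $\tau^*$ by dominated convergence, which proves (c). ∎

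### A.3 Proof of Theorem 2

Here and in Appendix A.5, the values $I_i$ are fixed, while the repair probabilities and buffer sizes are powers of a large integer $n$. All $r_i$ are at most $1/n$, so $\sum_ip_i<1$. A quantity is called *negligible* if it is $O(e^{-cn})$ for some $c>0$. All estimates are uniform over the sets of states considered.

The values $I^u_i,I^d_i$ always lie between $\min_jI_j$ and $\sum_jI_j$. Lemma 2(b), (c) and identity (2) thus give two regimes.

- A block is *short* if $N\rho=O(1/n)$. Then $s=I^u+O(1/n)$ and $b=I^d+O(1/n)$.
- A block is *long* if $N\rho=\Omega(n)$ and $|I^u-I^d|=\Omega(1)$. Then $s=(I^u-I^d)^+$ and $b=(I^d-I^u)^+$, up to negligible errors.

Choose
$$
r_1=n^{-1},\qquad r_i=n^{-1-2(k-i)}\ \ (i\ge2),\qquad N_i=n^{2(k-i)} .
$$
Then $N_ir_{i+1}=n$ for all $i$, and $N_ir_i=1/n$ for $i\ge2$.

Put $J_i=I_{i+1}+\dots+I_k$. By (4), a sweep maps the box
$$
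I_{i+1}\le I^d_i\le J_i,\qquad r_{i+1}\le r^d_i\le1/n\qquad(i=1,\dots,k-2)
$$
continuously into itself. Fix $\delta>0$ such that $2k\delta$ is smaller than each of $\varepsilon$, $J-I_1$ and $I_1-\max_{i\ge2}I_i$.

**Step 1.** Let $\mathcal K_1$ be the part of the box where $I^d_i\le I_{i+1}+\delta$ for all $i$, and start a sweep there.

Since $s_i\ge I^u_i-I^d_i$, the forward pass gives $I_i^u\ge I_1-(i-1)\delta$ and $s_i=\Omega(1)$, by induction on $i$. Then (4) gives $r^u_i=\Omega(1/n)$ for all $i$. So block $i$ is long, with negligible $b_i$, as long as $I_i^d\le I_{i+1}+\delta$. The backward pass preserves this condition, and hence $\mathcal K_1$ is invariant.

In the forward pass we have $I^u_{i+1}=I^u_i+b_i-(I^d_i-I_{i+1})$. Therefore $|\tau_i-I_1|\le k\delta+o(1)<\varepsilon$ after the sweep.

**Step 2.** Let $\mathcal K_2$ be the part of the box where $I^d_i\ge J_i-\delta$ for all $i$, and start a sweep there.

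Block 1 is long with $I^d_1>I_1$, so $s_1$ is negligible. By (4), $r^u_2\le2r_2$, and then $r^u_i\le2r_i$ for all $i\ge2$. Hence blocks $2,\dots,k-1$ are short in both passes. The sweep produces
$$
I^u_i=I_2+\dots+I_i+O(1/n)\quad(i\ge2),\qquad I^d_i=J_i+O(1/n).
$$
Thus $\mathcal K_2$ is invariant, and $|\tau_i-J|\le\delta+O(1/n)<\varepsilon$ after either pass.

**Step 3.** By Brouwer's theorem, each of the boxes $\mathcal K_1$ and $\mathcal K_2$ contains a fixed point of the sweep, that is, a solution of (4). The standard start lies in $\mathcal K_1$.

Running the algorithm on the reversed line amounts to beginning with a backward pass, with $r_i^u=r_i$. Blocks $2,\dots,k-1$ are short during that pass, so it ends in $\mathcal K_2$. Step 2 applies from then on. ∎

### A.4 Proof of Theorem 3

We prescribe the idle times and solve for the buffer sizes. Let $\theta=1/4$ and
$$(I_1,I_2,I_3,I_4)=(\theta,\ e^{-n},\ \theta/2,\ \theta).$$

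**Step 1.** For $w=(x,y,z)$ with $x,z>0$ and $0<y<\theta/2$, put
$$
b_1=s_3=e^{-xn^2},\qquad b_2=e^{-zn},\qquad b_3=y,\qquad \tau=\theta+b_1,
$$
$$
s_1=\tau-I_2-b_2,\qquad s_2=\tau-I_3-b_3 .
$$
Define the fictitious machines from these numbers by (4). Then $I^u_i+b_i=I^d_i+s_i=\tau$ for each block. For large $n$, the numbers $s_i,b_i$ are positive and $s_i\ne b_i$.

When $I^u\ne I^d$, identity (2) and Lemma 2(a) determine $s$ and $b$. The prescribed numbers therefore solve (4) provided that each buffer size $N_i$ equals
$$
\mathcal N_i(w)=2+\frac{\log\big(I^u\alpha\,b/(I^d\alpha'\,s)\big)}{\log X},
$$
where the right-hand side is evaluated for block $i$.

**Step 2.** Let $n\to\infty$. All fictitious repair probabilities tend to $r$, except possibly
$$
r_1^d=\frac{r'e^{-n}+re^{-zn}}{e^{-n}+e^{-zn}}.
$$
This tends to $q(z)$, where $q(z)=r$ for $z<1$ and $q(z)=r'$ for $z>1$. In block 1 we also have $p^d\to0$. Hence $\log X\to-c(q(z))$ in that block, where
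$$
c(q)=-\log(1-q)-\log\Big(1-\frac{\theta rq}{r+q-rq}\Big).
$$
The function $c$ is positive and strictly increasing.

Let $g(I)$ be the value of $\log X$ when $r^u=r^d=r$, $I^u=I$ and $I^d=\theta$. In this case
$$
X=\frac{2-r-p^u}{2-r-p^d}\cdot\frac{p^d+p^u(1-p^d-r)}{p^d(1-r)+p^u(1-p^d)} .
$$
Both factors have negative derivative in $p^u$; for the second, the numerator of the derivative is $-p^dr(2-p^d-r)$. Thus $g'<0$ on $(0,\theta]$, and $g(\theta)=0$.

In blocks 2 and 3, $\log X$ tends to $-g(\theta/2+y)$ and $g(\theta-y)$, respectively. Consequently, locally uniformly on $\{z\ne1\}$,
$$
\Psi_n(w):=\Big(\frac{\mathcal N_1}{n^2},\frac{\mathcal N_2}{n},\frac{\mathcal N_3}{n^2}\Big)\ \longrightarrow\ \Psi(w):=\Big(\frac{x}{c(q(z))},\ \frac{z}{g(\theta/2+y)},\ \frac{x}{g(\theta-y)}\Big).
$$
The map $\Psi$ is a local diffeomorphism, since its first, third and second components determine $x$, $y$ and $z$ in turn.

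**Step 3.** Let $y=\theta/4$. Since $c(r')<c(r)$, there is $y'\in(0,y)$ with
$$g(\theta-y')/c(r')=g(\theta-y)/c(r).$$
As $g$ is decreasing, we can choose $\nu>0$ such that
$$
z:=\nu\, g(\theta/2+y)<1<\nu\, g(\theta/2+y')=:z' .
$$
The points $(c(r),y,z)$ and $(c(r'),y',z')$ have the same image $v^*=(1,\nu,\mu)$ under $\Psi$, where $\mu=c(r)/g(\theta-y)$.

Take $(N_1,N_2,N_3)=(n^2,\lfloor\nu n\rfloor,\lfloor\mu n^2\rfloor)$. Then $v_n:=(N_1/n^2,N_2/n,N_3/n^2)$ tends to $v^*$.

Let $\psi$ be the local inverse of $\Psi$ at either of the two points, defined on a small closed ball centered at $v^*$. For large $n$, the continuous map $v\mapsto v+v_n-\Psi_n(\psi(v))$ sends this ball into itself. A fixed point $v$ gives $\Psi_n(\psi(v))=v_n$, and hence a solution of (4) by Step 1.

The two local inverses give solutions with $b_3$ near $y$ and near $y'$, respectively. These are distinct if the ball is small enough. ∎

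### A.5 Proof of Theorem 4

Let first $k=3$. The downstream machine of block 1 has $(p^d,I^d)=(p_2+r_3b_2,\ I_2+b_2)$. By Lemma 2(d), $s_1$ is a nonincreasing function of $b_2$. Symmetrically, the new $b_2$ is a nonincreasing function of $s_1$. A sweep is thus a continuous nondecreasing self-map of $[0,I_3]$, and its iterates converge.

For $k\ge4$, take
$$
(I_1,I_2,I_3,I_4)=(5,3,1,6)\,\theta,\qquad (r_1,r_2,r_3,r_4)=(n^{-1},n^{-5},n^{-3},n^{-1}),
$$
$$
(N_1,N_2,N_3)=(n^4,n^2,n^6).
$$
For $j>4$, take $I_j=\theta/k$, $r_j=1/n$ and $N_{j-1}=n^6$.

All fictitious repair probabilities are at least $n^{-5}$, so block 3 always has $N\rho\ge n$. If block 4 is present, it is long with $I^u_4-I^d_4\ge5\theta$, and $b_4$ is negligible. Hence we always have $r^d_3=1/n$, and $I^d_3=6\theta$ up to a negligible error.

Below, the quantities $I,s,b,\tau$ are measured in units of $\theta$. With $\delta=1/10$, define two sets of states:
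$$
\begin{aligned}
\mathcal K_{\rm odd}:&\quad |I^d_1-4|\le\delta, && r^d_1\ge n^{-3}/5, && |I^d_2-1|\le\delta, && r^d_2\le2n^{-3};\\
\mathcal K_{\rm even}:&\quad |I^d_1-3|\le2\delta, && r^d_1\le2n^{-5}, && |I^d_2-2|\le2\delta, && r^d_2\ge n^{-1}/3 .
\end{aligned}
$$
We write $\approx$ for equality up to $O(1/n)$.

**Step 1.** Start a sweep in $\mathcal K_{\rm odd}$, with $I_1^d=4+\eta$ and $|\eta|\le\delta$.

In the forward pass, block 1 is long, so $s_1\approx1-\eta$. Hence $I^u_2\approx4-\eta$ and $r^u_2=\Omega(1/n)$. Block 2 is short, so $I^u_3\approx5-\eta$.

In the backward pass, block 3 is long, so $b_3\approx1+\eta$. Hence $I^d_2\approx2+\eta$ and $r^d_2\ge n^{-1}/3$. Block 2 is now long with $I^u_2>I^d_2$, so $b_2$ is negligible. Thus $I^d_1\approx3$ and $r^d_1\le2n^{-5}$.

The sweep ends in $\mathcal K_{\rm even}$. Block 1 is now short, and $(\tau_1,\tau_3)\approx(8,6)$.

**Step 2.** Start a sweep in $\mathcal K_{\rm even}$, with $I^d_2=2+\eta$ and $|\eta|\le2\delta$.

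In the forward pass, block 1 is short, so $s_1\approx5$. Hence $I^u_2\approx8$ and $r^u_2=\Omega(1/n)$. Block 2 is long, so $s_2\approx6-\eta$ and $I^u_3\approx7-\eta$.

In the backward pass, block 3 is long with $I_3^u>I_3^d$, so $b_3$ is negligible. Hence $I^d_2\approx1$ and $n^{-3}\le r^d_2\le2n^{-3}$. Block 2 is now short, so $b_2\approx1$. Thus $I^d_1\approx4$ and $r^d_1\ge n^{-3}/5$.

The sweep ends in $\mathcal K_{\rm odd}$. Block 1 is now long, and $(\tau_1,\tau_3)\approx(5,7-\eta)$.

**Step 3.** At the standard start, blocks 1 and 2 are short. The first forward pass gives $I_2^u\approx8$ and $I^u_3\approx9$. The backward pass proceeds as in Step 2 and ends in $\mathcal K_{\rm odd}$.

The algorithm therefore alternates between $\mathcal K_{\rm odd}$ and $\mathcal K_{\rm even}$ forever. Every odd sweep ends with $I_1^d=4+O(1/n)$, whatever the value of $\eta$ at its start. Hence $\eta=O(1/n)$ uniformly along the trajectory, and the theorem follows for $n$ large enough. ∎
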